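\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{covol}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal Cwikel Estimates on Noncommutative Tori]{Optimal Cwikel Estimates for All Singular Values and Supercritical CLR Inequalities on Noncommutative Tori}
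\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We bound each singular value of the operators $\lambda(x)g(-i\nabla)$ on a noncommutative torus $\T^n_\theta$, for every symbol $g$ vanishing at infinity and for $|x|^2$ in an arbitrary Orlicz space. The bound implies the weak Schatten estimates of McDonald--Ponge and the $L\log L$ estimate of Liu--Zhang. For radially non-increasing symbols we prove a matching lower bound, for every index and every $\theta$, with a constant depending only on $n$. This gives the complete list of $L_q\to\sL_{r,\infty}$ Cwikel estimates for powers of the Laplacian on each noncommutative torus. It also gives Cwikel--Lieb--Rozenblum and Lieb--Thirring inequalities below the classical integrability thresholds, under Diophantine conditions on $\theta$ that are necessary and sufficient.
\end{abstract}
\maketitle

\section{Introduction}
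Cwikel's theorem~\cite{Cw} places $f(X)g(-i\nabla)$ in the weak Schatten class $\sL_{p,\infty}$ when $f\in L_p(\R^n)$, $g\in L_{p,\infty}(\R^n)$ and $p>2$. Through the Birman--Schwinger principle it yields the Cwikel--Lieb--Rozenblum (CLR) bound for the number of negative eigenvalues of $\Delta+V$ with $V\in L_{n/2}(\R^n)$, $n\geq3$. Other proofs and abstract versions are given in~\cite{Fr,HKRV,LSZ}. At the critical exponent $p=2$, on ordinary tori, the appropriate assumption is $|f|^2\in L\log L$, by work of Solomyak~\cite{So} and Sukochev--Zanin~\cite{SZ1,SZ2}.

On a noncommutative (NC) torus $\T^n_\theta$, $n\geq 2$, multiplication by $f$ becomes left multiplication $\lambda(x)$. Building on~\cite{LSZ,MSX}, McDonald and Ponge~\cite{MP} proved that
\begin{equation}\label{eq:MP}
 \|\lambda(x)g(-i\nabla)\|_{\sL_{p,\infty}}\leq C_{pq}\|x\|_{L_q}\|g\|_{\ell_{p,\infty}},
\end{equation}
where $q=\max(p,2)$ if $p\neq2$, and $q>2$ if $p=2$. They deduced CLR and Lieb--Thirring (LT) inequalities. Recently, Liu and Zhang~\cite{LZ} weakened the assumption for $p=2$ to $|x|^2\in L\log L$. Operator norm bounds at the critical exponent are in~\cite{STTZ}, and semiclassical Weyl laws are in~\cite{LZ,Po}. These estimates are uniform in $\theta$, so they cannot go beyond what is true for $\theta=0$.

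Here we determine how large the singular values of these operators can be on each individual NC torus. For a finite set $S\subset\Z^n$, let $\beta(S)$ be the best constant in $\|u\|_{L_\infty}^2\leq\beta(S)\|u\|_{L_2}^2$ for $u$ with Fourier support in $S$. Set $\beta_N(S)=\min\{\beta(S),|S|/N\}$ if $|S|\geq N$, and $\beta_N(S)=0$ otherwise. Given a Young function $\Psi$ and $g\in c_0(\Z^n)$, define
\begin{equation}\label{eq:Phi}
 \Phi_N(g)=\sup_{b\geq1}\frac{\Psi^{-1}(b)}{b}\int_0^\infty\min\{\beta_N(S_t),b\}\,dt,\qquad S_t=\{k;\ |g(k)|^2>t\}.
\end{equation}
Let $\sigma_j(g)$ be the supremum of the squared singular value $\mu_j(\lambda(x)g(-i\nabla))^2$ over all $x$ with $\||x|^2\|_{L_\Psi}\leq1$. Our main result is the pair of inequalities
\begin{equation}\label{eq:main}
 \sigma_{2N-2}(g)\leq4\,\Phi_N(g),\qquad \sigma_{N-1}(g)\geq c_n\Phi_N(g),\qquad N\geq1.
\end{equation}
The first holds for every $g$ (Theorem~\ref{thm:upper}). The second holds whenever $|g(k)|$ is a non-increasing function of $|k|$ (Theorem~\ref{thm:lower}). In that case the sets $S_t$ are balls. For a ball of radius $R$ the constant $\beta$ is comparable to $R^{n/2}Z(R)^{1/2}$ (Proposition~\ref{prop:beta}), where
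\begin{equation}\label{eq:Z}
 Z(R)=\#\{k\in\Z^n;\ |k|\leq R,\ \dist(\theta k,\Z^n)\leq R^{-1}\}.
\end{equation}
Thus $\Phi_N(g)$ is then explicit.

If we discard $\beta(S)$ from the definition of $\beta_N(S)$, the upper bound reduces to~\eqref{eq:MP} and to the theorem of Liu--Zhang (Remark~\ref{rem:old}). Keeping it opens a new range of exponents. For $0<p,r<\infty$ and $1\leq q<\infty$, consider the estimate
\begin{equation}\label{eq:specific}
 \big\|\Delta^{-\frac n{4p}}\lambda(V)\Delta^{-\frac n{4p}}\big\|_{\sL_{r,\infty}}\leq C\|V\|_{L_q}.
\end{equation}
We show (Theorem~\ref{thm:range}) that it holds if and only if one of the following conditions is met:
\begin{enumerate}
\item[(i)] $q\geq p$, $r\geq p$ and $(p,q)\neq(1,1)$;
\item[(ii)] $q<p<r$ and $Z(R)=O(R^{2d-n})$, where $d=n\,\dfrac{1/p-1/r}{1/q-1/r}$;
\item[(iii)] $p=q=1<r$ and $Z(R)=O\big(R^n(\log R)^{-2r/(r-1)}\big)$.
\end{enumerate}
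Case~(i) is the range of~\cite{MP}. Cases~(ii) and~(iii) never occur on the ordinary torus. However, almost every $\theta$ satisfies~(ii) for all $q<p$ and $r$ such that $1/q+1/r<2/p$.

The same three conditions characterize the CLR inequality (Theorem~\ref{thm:CLR}),
\begin{equation}\label{eq:CLR}
 N^-\big(\Delta^{\frac n{2p}}+\lambda(V)\big)\leq1+C\|V_-\|_{L_q}^r.
\end{equation}
For $\Delta+\lambda(V)$ and almost every $\theta$, the classical assumption $V\in L_{n/2}$ can therefore be replaced by $V\in L_q$ with $q\geq1$ and $q>n/4$. For instance, on almost every NC $3$-torus we have $N^-(\Delta+\lambda(V))\leq1+C\|V_-\|_{L_1}^r$ for all $r>3$, and no NC $3$-torus admits an exponent $r<3$. We obtain a similar characterization for LT inequalities (Theorem~\ref{thm:LT}).

The upper bound in~\eqref{eq:main} adapts the frequency splitting of Rumin~\cite{Ru}, which Frank~\cite{Fr} used to prove Cwikel's theorem. As in~\cite{LZ}, a finite-rank part is removed first. Most of the work goes into the lower bound, where a single potential has to produce $N$ large eigenvalues, each of which collects the contributions of many frequency scales. We use two random constructions and an arithmetic lemma showing that boundedly many of them suffice to cover all scales. We do not determine best numerical constants, and we make no optimality claim for non-radial symbols.

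Section~\ref{sec:tori} fixes the setting. Section~\ref{sec:Cwikel} states the main estimates and proves the upper bound. Section~\ref{sec:beta} evaluates $\beta$ on balls, and Section~\ref{sec:lower} proves the lower bound. Powers of the Laplacian are treated in Section~\ref{sec:specific}, and Schr\"odinger operators in Section~\ref{sec:CLR}.

\subsection*{Notation}
In Sections~\ref{sec:tori}--\ref{sec:lower} the constants $c$, $C$ and those implied by $\lesssim$, $\gtrsim$, $\asymp$ depend only on $n$. In Sections~\ref{sec:specific}--\ref{sec:CLR} they may also depend on the exponents and on the constants in the inequalities being assumed.

\section{Noncommutative Tori}\label{sec:tori}
This section collects the facts that we need. See~\cite[\S2]{MP} and~\cite{Ri} for more background.

\subsection{Basic definitions}
Let $\theta$ be a real antisymmetric $n\times n$ matrix, $n\geq2$. The algebra $C(\T^n_\theta)$ is the universal $C^*$-algebra generated by unitaries with $U_lU_j=e^{2i\pi\theta_{jl}}U_jU_l$. For $k\in\Z^n$ put $W_k=\exp(i\pi\sum_{j<l}\theta_{jl}k_jk_l)U_1^{k_1}\cdots U_n^{k_n}$. Then
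\[
 W_kW_l=e^{i\pi\,l\cdot\theta k}W_{k+l},\qquad W_k^*=W_{-k}.
\]
The faithful tracial state $\tau$ with $\tau(W_k)=0$ for $k\neq0$ defines the spaces $L_q=L_q(\T^n_\theta)$, whose norms we abbreviate to $\|\cdot\|_q$. The $W_k$ form an orthonormal basis of $L_2$, and we write $\hat u(k)=\tau(uW_k^*)$. A \emph{polynomial of degree} $\leq R$ is an element with Fourier support in $B_R=\{k\in\Z^n;\ |k|\leq R\}$. The group $\T^n$ acts by the automorphisms $\alpha_s(W_k)=e^{is\cdot k}W_k$, and the average of $\alpha_s(u)$ over $s$ is $\tau(u)1$.

Fourier multipliers are given by $g(-i\nabla)W_k=g(k)W_k$. We put $P_S=\one_S(-i\nabla)$ and $P_R=P_{B_R}$. The Laplacian is $\Delta W_k=|k|^2W_k$, and its negative powers vanish on constants. For $x\in L_2$ the operator $\lambda(x)g(-i\nabla)$ is first defined on polynomials. For $V\in L_1$ we regard $\lambda(V)$ as the form $\tau(v^*Vu)$ on polynomials.

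For a bounded operator $T$ we set $\mu_j(T)=\inf\{\|T-F\|;\ \rk F\leq j\}$ and $\|T\|_{\sL_{r,\infty}}=\sup_{j\geq0}(j+1)^{1/r}\mu_j(T)$.

A \emph{Young function} is a convex increasing bijection $\Psi$ of $[0,\infty)$. The corresponding Orlicz norm is $\|V\|_{L_\Psi}=\inf\{a>0;\ \tau[\Psi(|V|/a)]\leq1\}$. By convexity,
\begin{equation}\label{eq:flat}
 0\leq V\leq b\ \text{ and }\ \tau(V)\leq1\quad\Longrightarrow\quad\|V\|_{L_\Psi}\leq b/\Psi^{-1}(b).
\end{equation}

\subsection{Bernstein constants}
For a finite set $S\subset\Z^n$, let
\[
 \beta(S)=\sup\{\|u\|_\infty^2;\ u=P_Su,\ \|u\|_2\leq1\}.
\]
This set function is monotone and translation invariant. By the Cauchy--Schwarz inequality it is subadditive, and $1\leq\beta(S)\leq|S|$ if $S\neq\emptyset$. Since $\|yu\|_2\leq\|y\|_2\|u\|_\infty$ and $\|yW_k\|_2=\|y\|_2$, we have
\begin{equation}\label{eq:two}
 \|\lambda(y)P_S\|^2\leq\beta(S)\|y\|_2^2,\qquad\|\lambda(y)P_S\|_{\sL_2}^2=|S|\,\|y\|_2^2.
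\end{equation}
Write $\beta(R)=\beta(B_R)$ and $Q(R)=|B_R|/\beta(R)$. For $a\geq1$ the set $B_{aR}$ is covered by $(3a)^n$ translates of $B_R$. Hence
\begin{equation}\label{eq:doubling}
 \beta(aR)\lesssim a^n\beta(R),\qquad Q(R)\lesssim Q(aR)\qquad(a,R\geq1).
\end{equation}
We call \emph{density} a polynomial $V\geq0$ with $\tau(V)=1$. If it has degree $\leq R$, then $\|V\|_\infty^2\leq\beta(R)\|V\|_2^2\leq\beta(R)\|V\|_\infty$, and so
\begin{equation}\label{eq:density}
 \|V\|_2^2\leq\|V\|_\infty\leq\beta(R).
\end{equation}

\section{Cwikel Estimates on NC Tori}\label{sec:Cwikel}
Throughout this section $\Psi$ is a Young function, $g\in c_0(\Z^n)$, $N\geq1$ is an integer, and $\Phi_N(g)$ is given by~\eqref{eq:Phi}.

\begin{theorem}\label{thm:upper}
If $\Phi_N(g)<\infty$ and $|x|^2\in L_\Psi$, then $\lambda(x)g(-i\nabla)$ extends to a bounded operator on $L_2$, and
\[
 \mu_{2N-2}\big(\lambda(x)g(-i\nabla)\big)^2\leq4\,\Phi_N(g)\,\big\||x|^2\big\|_{L_\Psi}.
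\]
\end{theorem}

\begin{proof}
Let $t_0$ be the $N$-th largest value of $|g|^2$, counted with multiplicity. Then $|S_t|\geq N$ exactly when $t<t_0$. Truncating $|g|^2$ at height $t_0$ leaves $\Phi_N(g)$ unchanged and modifies the operator by one of rank at most $N-1$. We may thus assume that each $S_t$ is empty or has at least $N$ elements, provided we bound $\mu_{N-1}$ instead of $\mu_{2N-2}$.

Put $V=|x|^2$ and $\Phi=\Phi_N(g)$. We may assume that $\Phi>0$ and $\tau[\Psi(V)]\leq1$. It is enough to prove that
\begin{equation}\label{eq:KF}
 \frac1N\sum_{i=1}^N\|x\,g(-i\nabla)u_i\|_2^2\leq4\Phi
\end{equation}
for all orthonormal polynomials $u_1,\dots,u_N$.

Set $h(b)=\int_0^\infty\min\{\beta_N(S_t),b\}\,dt$. Let $e\in L_\infty$ be a projection and let $s>0$. By~\eqref{eq:two}, the sum of the $N$ largest eigenvalues of $\lambda(e)P_{S_t}\lambda(e)$ is at most $N\beta_N(S_t)\tau(e)$. This sum is a subadditive function of the operator, and $|g|^2\one_{S_s}=\int_0^\infty\one_{S_{\max(s,t)}}\,dt$. Therefore,
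\begin{equation}\label{eq:low}
 \frac1N\sum_{i}\|e\,g(-i\nabla)P_{S_s}u_i\|_2^2\leq\tau(e)\int_0^\infty\beta_N(S_{\max(s,t)})\,dt=\tau(e)\,h\big(\beta_N(S_s)\big).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
 h\big(\beta_N(S_{\Phi/v})\big)\leq\Phi\,\Psi(v)/v\qquad\forall v>0.
\end{equation}
This is clear if $S_{\Phi/v}$ is empty. Otherwise $b=\beta_N(S_{\Phi/v})\geq1$, and $b\Phi/v\leq h(b)\leq\Phi b/\Psi^{-1}(b)$. Thus $b\leq\Psi(v)$, and $h(b)\leq h(\Psi(v))\leq\Phi\Psi(v)/v$.

Now let $e_v=\one_{(v,\infty)}(V)$, so that $\|xu\|_2^2=\int_0^\infty\|e_vu\|_2^2\,dv$. For each $v$ we split $u_i$ into its parts with frequencies inside and outside $S_{\Phi/v}$. By~\eqref{eq:low} and~\eqref{eq:claim}, the left-hand side of~\eqref{eq:KF} is at most
\[
 2\Phi\int_0^\infty\tau(e_v)\frac{\Psi(v)}v\,dv+\frac2N\sum_i\sum_k|g(k)|^2|\hat u_i(k)|^2\int_0^\infty\one_{\{v|g(k)|^2\leq\Phi\}}\,dv.
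\]
As $\Psi(v)/v\leq\Psi'(v)$, the first term is at most $2\Phi\,\tau[\Psi(V)]\leq2\Phi$. The second is at most $2\Phi$ as well. This proves~\eqref{eq:KF}.
\end{proof}

The following converse is proved in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
There is $c_n>0$, depending only on $n$, with the following property. If $|g(k)|$ is a non-increasing function of $|k|$, then
\[
 \sup\Big\{\mu_{N-1}\big(\lambda(x)g(-i\nabla)\big)^2;\ x\in L_\infty,\ \big\||x|^2\big\|_{L_\Psi}\leq1\Big\}\geq c_n\Phi_N(g).
\]
\end{theorem}

The two theorems immediately give a criterion for all weak Schatten classes.

\begin{corollary}
Let $0<r<\infty$ and $M=\sup_NN^{2/r}\Phi_N(g)$. The best constant in
\[
 \|\lambda(x)g(-i\nabla)\|_{\sL_{r,\infty}}^2\leq C\big\||x|^2\big\|_{L_\Psi}
\]
is at most $4^{1+1/r}M$. If $|g|$ is radially non-increasing, it is at least $c_nM$.
\end{corollary}

\begin{remark}\label{rem:old}
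Suppose that $\|g\|_{\ell_{p,\infty}}\leq1$, so that $|S_t|\leq t^{-p/2}$. Ignoring $\beta(S_t)$, we get
\[
 \int_0^\infty\min\{\beta_N(S_t),b\}\,dt\leq N^{-\frac2p}\int_0^1\min\{s^{-\frac p2},b\}\,ds.
\]
The last integral is at most $\frac p{p-2}b^{1-2/p}$ if $p>2$, at most $\frac2{2-p}$ if $p<2$, and equal to $1+\log b$ if $p=2$. Taking $\Psi(v)=v^{p/2}$, $v$ and $v\log(e+v)$, respectively, we recover~\eqref{eq:MP}, up to the value of the constant, together with the $L\log L$ estimate of~\cite{LZ} on $\T^n_\theta$.
\end{remark}

\section{Bernstein Constants of Balls}\label{sec:beta}
In this section we relate $\beta(R)$ to the counting function~\eqref{eq:Z}, and we construct the densities from which our extremal potentials are built.

\begin{proposition}\label{prop:beta}
For all $R\geq1$ we have
\begin{equation}\label{eq:beta}
 \beta(R)\asymp R^{\frac n2}Z(R)^{\frac12},\qquad\text{that is,}\qquad Z(R)\asymp R^n/Q(R)^2.
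\end{equation}
Moreover, there is a density $V_R$ of degree $\leq3\sqrt nR$ such that $\|V_R\|_2^2\gtrsim\beta(R)$.
\end{proposition}

The proof uses the lattice
\[
 \Gamma=\big\{\big(k/R,\,R(\theta k-m)\big);\ k,m\in\Z^n\big\}\subset\R^n\times\R^n.
\]
Let $J$ exchange the two factors $\R^n$, and put $[v,v']=Jv\cdot v'$. On $\Gamma$ this form equals $-k\cdot m'-k'\cdot m$, so it is even and unimodular. It is the form underlying the $SO(n,n|\Z)$-symmetry of Rieffel--Schwarz~\cite{RS}. Let $z$ be the number of $v\in\Gamma$ with $|v|\leq1/3$. Then $z\leq Z(R)$. By taking differences, a set of diameter $\leq1/3$ contains at most $z$ points of $\Gamma$. Thus,
\begin{equation}\label{eq:theta}
 Z(R)\asymp z\asymp\sum_{v\in\Gamma}e^{-\pi|v|^2/2}.
\end{equation}

The next lemma is a variant of the classical bounds for small isotropic sublattices (cf.~\cite{Sc}). The covolume of a lattice is always taken in its linear span.

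\begin{lemma}\label{lem:isotropic}
There is a primitive sublattice $L\subset\Gamma$ of rank $n$ on which $[\cdot,\cdot]$ vanishes and such that $\cov(L)\lesssim1/Z(R)$.
\end{lemma}

\begin{proof}
Isotropic sublattices of rank $n$ exist, for instance $\{k=0\}$. Choose one, $L$, of minimal covolume. It is primitive. Let $F$ be its span and $L^*\subset F$ its Euclidean dual. As $F^\perp=JF$, each $v\in\Gamma$ is of the form $v=f+J\xi$ with $f,\xi\in F$, and then $[v,\ell]=\xi\cdot\ell$ for $\ell\in L$. Hence $\xi\in L^*$. By unimodularity every $\xi\in L^*$ arises in this way.

Let $\xi\in L^*$ be primitive. Pick $v$ as above and $\ell_0\in L$ with $\xi\cdot\ell_0=1$. After replacing $v$ by $v-\frac12[v,v]\ell_0$ we have $0=[v,v]=2f\cdot\xi$. The lattice $(L\cap\xi^\perp)+\Z v$ is then isotropic of rank $n$. Since $f\in F\cap\xi^\perp$, its covolume is $|\xi|\cov(L\cap\xi^\perp)=|\xi|^2\cov(L)$. Minimality gives $|\xi|\geq1$.

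It follows that $L^*$ is $1$-separated and that all $v\in\Gamma$ with $|v|<1$ lie in $L$. By~\eqref{eq:theta} and Poisson summation,
\[
 Z(R)\lesssim\sum_{\ell\in L}e^{-\pi|\ell|^2}=\frac1{\cov(L)}\sum_{\xi\in L^*}e^{-\pi|\xi|^2}\lesssim\frac1{\cov(L)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:state}
There is a state $\varphi$ on $C(\T^n_\theta)$ such that $\sum_{k\in B_R}|\varphi(W_k)|^2\gtrsim R^{n/2}Z(R)^{1/2}$.
\end{lemma}

\begin{proof}
Label the elements of the lattice $L$ of Lemma~\ref{lem:isotropic} by their pairs $(k,m)$. Let $\Lambda_1$ be the group of the first components $k$. Let $E$ be its span, $r=\dim E$, $\Pi$ the orthogonal projection onto $E$, and $\Lambda_0=E\cap\Z^n$. The pairs $(0,m)$ in $L$ form a primitive group of rank $n-r$, and $m\perp E$ by isotropy. These $m$ therefore range over $E^\perp\cap\Z^n$, a lattice with the same covolume as $\Lambda_0$. Consequently $k\mapsto\Pi m$ is well defined on $\Lambda_1$. It extends to an antisymmetric map $\sigma:E\to E$, and $l\cdot\sigma k\in\Z$ for $l\in\Lambda_0$ and $k\in\Lambda_1$.

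Let $\Lambda$ be maximal among the groups $\Lambda_1\subset\Lambda\subset\Lambda_0$ on which the form $l\cdot\sigma k$ is integer-valued. By maximality, this form embeds $\Lambda_0/\Lambda$ into the dual group of $\Lambda/\Lambda_1$. Thus $\cov(\Lambda)^2\leq\cov(\Lambda_0)\cov(\Lambda_1)$.

Consider the antisymmetric map $\delta=\Pi\theta-\sigma$ on $E$. The orthogonal projection of $L$ along $0\times E^\perp$ is $\{(k/R,R\delta k);\ k\in\Lambda_1\}$. Hence
\[
 \cov(L)=R^{n-r}\cov(\Lambda_0)\cov(\Lambda_1)\det\big(R^{-2}+R^2|\delta|^2\big)^{\frac12}\gtrsim R^n\cov(\Lambda)^2\det\big(R^{-2}+|\delta|\big).
\]
By the pigeonhole principle, a symmetric convex body in $E$ of volume $v$ contains at least $2^{-r}v/\cov(\Lambda)$ points of $\Lambda$. Therefore,
\begin{equation}\label{eq:ellipsoid}
 \#\big\{k\in\Lambda;\ k\cdot(R^{-2}+|\delta|)k\leq1\big\}\gtrsim\big(R^n/\cov(L)\big)^{\frac12}\gtrsim R^{\frac n2}Z(R)^{\frac12}.
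\end{equation}

Split $E$ orthogonally into $\ker\delta$ and $\delta$-invariant planes, and take the Schr\"odinger representation with its Gaussian vector on each plane~\cite[Ch.~1]{Fo}. We obtain unitaries $X_k$, $k\in E$, and a unit vector $\Omega$ such that
\[
 X_kX_l=e^{i\pi\,l\cdot\delta k}X_{k+l},\qquad\langle X_k\Omega,\Omega\rangle=e^{-\frac\pi2k\cdot|\delta|k}.
\]
On $\Lambda$ we have $l\cdot\delta k\equiv l\cdot\theta k$ modulo $\Z$. So, for $k$ in a basis of $\Lambda$, the $X_k$ and the $W_k$ obey the same commutation relations. These $W_k$ generate an NC torus $\mathcal A$, since $\tau$ restricts to its canonical trace. By universality, $\mathcal A$ has a representation sending each $W_k$, $k\in\Lambda$, to a unimodular multiple of $X_k$. Extend the vector state of $\Omega$ from $\mathcal A$ to a state $\varphi$ of $C(\T^n_\theta)$. Every $k$ counted in~\eqref{eq:ellipsoid} lies in $B_R$ and satisfies $|\varphi(W_k)|^2\geq e^{-\pi}$.
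\end{proof}

The quantity $\sum|\varphi(W_k)|^2$ is an analogue of the commutation index of quantum information theory~\cite{KGKB}. We bound it from above using two copies of the algebra, as is done for finite groups of unitaries in~\cite{MKA}.

\begin{proof}[Proof of Proposition~\ref{prop:beta}]
Represent $C(\T^n_\theta)$ faithfully, and set $G=\sum_ke^{-\pi|k|^2/R^2}W_k\otimes W_k^*$. This operator is selfadjoint. If $u$ has degree $\leq R$ and $\|u\|_2\leq1$, then for unit vectors $\xi,\eta$ we have
\[
 |\langle u\xi,\eta\rangle|^2\leq\sum_{k\in B_R}|\langle W_k\xi,\eta\rangle|^2\leq e^\pi\langle G(\xi\otimes\eta),\eta\otimes\xi\rangle.
\]
Thus $\beta(R)\leq e^\pi\|G\|$. Moreover, $G^2=\sum_j\gamma_jW_j\otimes W_j^*$, where
\[
 \gamma_j=e^{-\pi|j|^2/2R^2}\sum_ke^{-2\pi|k-j/2|^2/R^2}e^{-2i\pi\,k\cdot\theta j}.
\]
Poisson summation gives $|\gamma_j|\leq R^ne^{-\pi|j|^2/2R^2}\sum_me^{-\pi R^2|\theta j-m|^2/2}$. By~\eqref{eq:theta} we get $\beta(R)^2\lesssim\sum_j|\gamma_j|\lesssim R^nZ(R)$.

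Conversely, take $\varphi$ from Lemma~\ref{lem:state} and average $\varphi\circ\alpha_s$ against the product Fej\'er kernel with Fourier coefficients $\prod_i(1-|k_i|/\lceil2R\rceil)_+$. The resulting state is $\tau(V_R\,\cdot)$ for a density $V_R$ of degree $\leq3\sqrt nR$, and $|\hat V_R(k)|\geq2^{-n}|\varphi(W_k)|$ on $B_R$. With~\eqref{eq:doubling} and~\eqref{eq:density} this yields $R^{n/2}Z(R)^{1/2}\lesssim\|V_R\|_2^2\lesssim\beta(R)$. Both assertions follow.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
For $0\leq w\in c_0(\Z^n)$ and $0\leq V\in L_\infty$, put
\[
 A_w(V)=\lambda(V^{1/2})\,w(-i\nabla)\,\lambda(V^{1/2}).
\]
This operator has the same singular values as $w(-i\nabla)^{1/2}\lambda(V)w(-i\nabla)^{1/2}$. They are therefore monotone in $w$ and in $V$. For $w=|g|^2$ and $V=|x|^2$ they equal $\mu_j(\lambda(x)g(-i\nabla))^2$. We say that $w$ \emph{has radii in} $[\rho,R]$ if it is a non-zero finite sum $\sum_tc_t\one_{B_t}$ with $c_t\geq0$ and $\rho\leq t\leq R$. The two terms in $\min\{\beta(t),|B_t|/N\}$ call for different constructions.

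\subsection{Scales where $Q$ is large}
Here we use a noncommutative form of the classical Riesz products with random phases.

\begin{lemma}\label{lem:Riesz}
Let $w=\sum c_t\one_{B_t}$ have radii in $[\rho,R]$, with $\rho\geq1$, and put $\Sigma=\sum c_t\beta(t)$. There is a density $V$ with $\|V\|_\infty\lesssim\beta(R)$ such that $A_w(V)$ has at least $cQ(\rho)$ eigenvalues $\geq c\Sigma$.
\end{lemma}

\begin{proof}
Set $a_j=V_{2^j}/\|V_{2^j}\|_2$, $j\geq0$. Then $\tau(a_j^2)=1$, and H\"older's inequality gives
\[
 \|a_j^2\|_2\geq\|a_j\|_2^3/\|a_j\|_1=\|V_{2^j}\|_2\gtrsim\beta(2^j)^{1/2}.
\]
Let $s_0,s_1,\dots$ be independent and uniform in $\T^n$, and define
\[
 y_{-1}=1,\qquad y_j=y_{j-1}\alpha_{s_j}(a_j),\qquad X_j=y_jy_j^*.
\]
Then $(X_j)$ is a martingale, $\E\tau(X_j)=1$, and $X_j$ has degree $\leq12\sqrt n\,2^j$. Since $\|y_jy_j^*\|_2=\|y_j^*y_j\|_2$, Jensen's inequality gives
\[
 \E\|X_j\|_2=\E\big\|a_j\,\alpha_{-s_j}(y_{j-1}^*y_{j-1})\,a_j\big\|_2\geq\|a_j^2\|_2\gtrsim\beta(2^j)^{1/2}.
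\]
Let $X=X_J$ with $J=\lceil\log_2R\rceil$. Given $t\in[\rho,R]$, take the largest $j\geq0$ with $12\sqrt n\,2^j\leq t/2$, or $j=-1$ if there is none. By Jensen's inequality and~\eqref{eq:doubling},
\[
 \E\|P_{t/2}X\|_2\geq\E\|P_{t/2}X_j\|_2=\E\|X_j\|_2\gtrsim\beta(t)^{1/2}.
\]
With the convention $0/0=0$, the Cauchy--Schwarz inequality now shows that
\[
 \E\Big[\tau(X)^{-1}\sum_tc_t\|P_{t/2}X\|_2^2\Big]\gtrsim\Sigma=\Sigma\,\E\tau(X).
\]
Hence, for some outcome, the density $V=X/\tau(X)$ satisfies $\sum c_t\|P_{t/2}V\|_2^2\geq2c\Sigma$. Its degree is $\lesssim R$, so $\|V\|_\infty\lesssim\beta(R)$ by~\eqref{eq:density}.

Put $A=A_w(V)$. For $k\in B_{\rho/2}$ the unit vector $\xi_k=V^{1/2}W_k$ satisfies
\[
 \langle A\xi_k,\xi_k\rangle=\sum_tc_t\|P_t(VW_k)\|_2^2\geq2c\Sigma.
\]
On the other hand $\|A\|\leq\Sigma$ by~\eqref{eq:two}. Thus the projection $\Pi=\one_{[c\Sigma,\infty)}(A)$ satisfies $\|\Pi\xi_k\|_2^2\geq c$. Summing over $k$ and using~\eqref{eq:two} again, we get
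\[
 c|B_{\rho/2}|\leq\|\Pi\lambda(V^{1/2})P_{\rho/2}\|_{\sL_2}^2\leq\beta(\rho)\rk\Pi.\qedhere
\]
\end{proof}

\subsection{Scales where $Q$ is small}
At these scales Lemma~\ref{lem:Riesz} yields too few eigenvalues, and we have to spread the potential out. This is possible when few frequencies are almost central, as measured by
\[
 Z(\rho,R)=\#\{k\in B_\rho;\ \dist(\theta k,\Z^n)\leq R^{-1}\}.
\]

\begin{lemma}\label{lem:spread}
Let $1\leq\rho\leq R$ and $Q(R)\leq M\leq\rho^n$. Assume that
\begin{equation}\label{eq:window}
 Z(\rho,R)\lesssim\rho^n/Q(R).
\end{equation}
If $w$ has radii in $[\rho,R]$, then there is $V\geq0$ with $\tau(V)\leq1$ and $\|V\|_\infty\lesssim R^n/M$ such that $A_w(V)$ has at least $cM$ eigenvalues $\geq c\|w\|_{\ell_1}/M$.
\end{lemma}

\begin{proof}
Normalize $w=\sum c_t\one_{B_t}$ by $\|w\|_{\ell_1}=\sum c_t|B_t|=1$. Write $Q=Q(R)$ and $b=R^n/M\geq1$, and consider the seminorm
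\[
 \nu(X)=\sum_tc_t|B_t|^{1/2}\|P_{2t}X\|_2.
\]
As $\|P_t\lambda(X)P_t\|_{\sL_2}^2=\sum_{k,l\in B_t}|\hat X(k-l)|^2$, we have $\|A_w(X)\|_{\sL_2}\leq\nu(X)$ for $X\geq0$.

\emph{Step 1: random conjugation.} Let $m=\lceil R\rceil$ and $a=m^{-n/2}\sum_l\gamma_lW_l$, where $l$ runs over $\{0,\dots,m-1\}^n$ and the $\gamma_l$ are independent standard complex Gaussians. Then $Y=aV_Ra^*$ has degree $\leq4\sqrt nR$. Since $\E[a^*a]=1$,
\[
 \E\tau(Y)=1,\qquad\E\|Y\|_2=\E\big\|V_R^{1/2}a^*aV_R^{1/2}\big\|_2\geq\|V_R\|_2\gtrsim\beta(R)^{1/2}.
\]
We have $\hat Y(k)=\sum_{l,l'}\gamma_l\overline{\gamma_{l'}}z_{ll'}$ with $z_{ll'}=m^{-n}\tau(W_lV_RW_{l'}^*W_k^*)$. Hence
\[
 \E|\hat Y(k)|^2=\sum_{l,l'}|z_{ll'}|^2+\Big|\sum_lz_{ll}\Big|^2\leq m^{-n}\|V_R\|_2^2+\Big|m^{-n}\sum_le^{2i\pi\,l\cdot\theta k}\Big|^2.
\]
The first term on the right is $\lesssim1/Q$. The second is $\lesssim\prod_i\big(1+R\dist((\theta k)_i,\Z)\big)^{-2}$. To sum it over $k\in B_{2t}$, where $t\geq\rho$, split $B_{2t}$ into $\lesssim(t/\rho)^n$ sets of diameter $\leq\rho$. Also split $\R^n/\Z^n$ into equal cubes of side $\asymp1/R$ and diameter $\leq1/R$. By taking differences, at most $Z(\rho,R)$ points $k$ of a given set have $\theta k$ in a given cube. The suprema of the above product over the cubes have a bounded sum. Thus, by~\eqref{eq:window},
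\[
 \E\|P_{2t}Y\|_2^2\lesssim t^n/Q+(t/\rho)^nZ(\rho,R)\lesssim t^n/Q,
\]
and so $\E\nu(Y)\lesssim Q^{-1/2}$. Comparing expectations, we find an outcome for which
\[
 \beta(R)^{-1/2}\|Y\|_2>c\big(\tau(Y)+Q^{1/2}\nu(Y)\big).
\]
In view of~\eqref{eq:density}, the density $D=Y/\tau(Y)$ then satisfies
\[
 \|D\|_2^2\asymp\|D\|_\infty\asymp\beta(R),\qquad\nu(D)\lesssim Q^{-1/2}.
\]

\emph{Step 2: random translates.} Let $J=\lceil M/Q\rceil$, so that $\beta(R)/J\asymp b$. Put $X=J^{-1}\sum_{i=1}^J\alpha_{s_i}(D)$, with $s_i$ independent and uniform in $\T^n$. By positivity, $\|X\|_2^2\geq\|D\|_2^2/J\gtrsim b$ for every outcome. As $\E\alpha_{s_i}(D)=1$, we also have
\[
 \E\tau(X^3)\leq1+\frac{3\tau(D^2)}J+\frac{\tau(D^3)}{J^2}\lesssim b^2,\qquad\E\|P_{2t}X\|_2^2\leq1+\frac{\|P_{2t}D\|_2^2}J.
\]
Since $|B_t|\gtrsim M$, the second bound gives $\E\nu(X)\lesssim M^{-1/2}$. By Markov's inequality we may fix an outcome with $\tau(X^3)\lesssim b^2$ and $\nu(X)\lesssim M^{-1/2}$.

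Set $V=X\one_{[0,Cb]}(X)$. If $C$ is large enough, then $\|X-V\|_2^2\leq\tau(X^3)/(Cb)\leq\frac14\|X\|_2^2$. As $X$ has degree $\leq4\sqrt nR$ and $0\leq V\leq X$, we obtain
\[
 \|P_{4\sqrt nR}V\|_2^2\gtrsim b,\qquad\|A_w(V)\|_{\sL_2}\lesssim M^{-1/2}.
\]

\emph{Step 3: counting eigenvalues.} Put $A=A_w(V)$ and $A'=\lambda(V^{1/2})P_{5\sqrt nR}\lambda(V^{1/2})$. Then $\|A'\|\lesssim b$ and $\Tr A'\lesssim R^n=Mb$, while
\[
 \Tr(A'A)=\sum_kw(k)\|P_{5\sqrt nR}(VW_k)\|_2^2\gtrsim b.
\]
For $\Pi=\one_{[\varepsilon/M,\infty)}(A)$ it follows that
\[
 b\lesssim\frac\varepsilon M\Tr A'+\|A'\|\,\|A\|_{\sL_2}(\rk\Pi)^{\frac12}\lesssim\varepsilon b+b\,(\rk\Pi/M)^{\frac12}.
\]
For $\varepsilon$ small enough this gives $\rk\Pi\gtrsim M$.
\end{proof}

Condition~\eqref{eq:window} need not hold across the whole range of scales of interest. The next lemma shows that it does after boundedly many cuts. We use the elementary fact that a planar lattice of covolume $1$, whose shortest non-zero vector has length $\ell$, has $\asymp1/\ell$ points in a centered disc of fixed radius.

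\begin{lemma}\label{lem:windows}
Let $M\geq1$, and let $\mathcal R$ be a finite set of radii $R\geq M^{1/n}$ with $Q(R)\leq M$. Then $\mathcal R$ can be partitioned into at most $C$ classes so that~\eqref{eq:window} holds whenever $\rho\leq R$ belong to the same class.
\end{lemma}

\begin{proof}
We may assume that $M$ is large in terms of $n$, since otherwise~\eqref{eq:window} is trivial. Let $\varepsilon=1/(2n^3)$. Group the radii with $Q>M^\varepsilon$ into the boundedly many classes $M^{2^j\varepsilon}<Q\leq M^{2^{j+1}\varepsilon}$, $j\geq0$. Within a class $Q(R)\leq Q(\rho)^2$, so~\eqref{eq:beta} gives $Z(\rho,R)\leq Z(\rho)\lesssim\rho^n/Q(R)$.

Let $R_1$ be the largest remaining radius. Then $Z(R_1)\gtrsim R_1^nM^{-2\varepsilon}$. Fix $i<j$. Some line parallel to the $j$-th axis contains $\gtrsim R_1M^{-2\varepsilon}$ of the points counted by $Z(R_1)$. By taking differences, the planar lattice
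\[
 \big\{\big(a/R_1,\,R_1(a\theta_{ij}-m)\big);\ a,m\in\Z\big\}
\]
has at least that many points in the disc of radius $3$. It therefore contains a non-zero vector of length $\lesssim M^{2\varepsilon}/R_1$. This length is less than $1$, so $a\neq0$. Thus $|a|\lesssim M^{2\varepsilon}$ and $|\theta_{ij}-m/a|\lesssim M^{2\varepsilon}R_1^{-2}$. Doing this for all $i<j$, we get a decomposition $\theta=\theta'+\delta$ and an integer $D\geq1$ such that $D\theta'$ has integer entries and
\[
 \|\delta\|\lesssim M^{2\varepsilon}R_1^{-2},\qquad DM^{2\varepsilon}\lesssim M^{n^2\varepsilon}=M^{1/2n}.
\]

Let $M^{1/n}\leq\rho\leq R\leq R_1$. If $k\in B_\rho$ and $|\theta k-m|\leq1/R$ with $m\in\Z^n$, then $|\theta'k-m|\lesssim M^{2\varepsilon-1/n}$. This is less than $1/D$, and so $\theta'k=m$. Hence $Z(\rho,R)$ is the number of points of the lattice $\Lambda=\{k\in\Z^n;\ \theta'k\in\Z^n\}$ in the convex body $\{y;\ |y|\leq\rho,\ |\delta y|\leq1/R\}$. This body contains a centered ball of radius $cM^{1/n-2\varepsilon}\geq2\sqrt nD$, and $\Lambda\supset D\Z^n$. The number of points is thus comparable to the volume divided by $I=[\Z^n:\Lambda]$. If $h_1,\dots,h_n$ are the singular values of $\delta$, we get
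\[
 Z(\rho,R)\asymp\frac{\rho^n}{I\prod_i(1+\rho Rh_i)},\qquad Q(R)\asymp I^{\frac12}\prod_i(1+R^2h_i)^{\frac12}.
\]
The second relation follows from the first with $\rho=R$ and from~\eqref{eq:beta}.

Now cut $[M^{1/n},R_1]$ at the points $h_i^{-1/2}$. If $\rho\leq R$ lie in the same piece, then for each $i$ either $R^2h_i\leq1$ or $\rho^2h_i\geq1$. In both cases $(1+R^2h_i)^{1/2}\lesssim1+\rho Rh_i$, and~\eqref{eq:window} follows.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $w=|g|^2=\sum_tc_t\one_{B_t}$, where $c_t\geq0$ and $t$ runs over the lengths of lattice vectors. Fix $b\geq1$. The integral in~\eqref{eq:Phi} equals
\[
 h=\sum_tc_t\min\{\beta_N(B_t),b\}<\infty.
\]
By~\eqref{eq:flat} it suffices to find $V\geq0$ with $\tau(V)\leq1$, $\|V\|_\infty\lesssim b$ and $\mu_{N-1}(A_w(V))\gtrsim h$. By monotonicity in $w$ we may assume that the sum is finite. For the same reason we may split its terms into boundedly many classes and treat each class separately.

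Let $M=C_0N$, where $C_0=C_0(n)\geq1$ is chosen below. The radii $t<M^{1/n}$ contribute to $h$ at most
\[
 3^nC_0\sum_{|B_t|\geq N}c_t=3^nC_0\,\mu_{N-1}(A_w(1)).
\]
So $V=1$ takes care of them, and we may assume that all radii are $\geq M^{1/n}$.

Set $m(t)=\min\{\beta(t),t^n/M\}$. This function is non-decreasing, equals $1$ at $M^{1/n}$, and satisfies $m(2t)\lesssim m(t)$. It tends to infinity by~\eqref{eq:beta}. Choose $t_*\geq M^{1/n}$ with $b\leq m(t_*)\lesssim b$, and replace each radius $t$ by $\min(t,t_*)$. This decreases $w$. After this change we have $h\lesssim C_0\sum c_tm(t)$, and $m(t)\lesssim b$ for all the radii.

For the radii with $Q(t)>M$ we have $m(t)\asymp\beta(t)$, and we apply Lemma~\ref{lem:Riesz}. For those with $Q(t)\leq M$ we have $m(t)\asymp|B_t|/M$. We split them by Lemma~\ref{lem:windows} and apply Lemma~\ref{lem:spread} to each class. In every case $\rho$ and $R$ are the smallest and largest radii of the class. We obtain $V\geq0$ with $\tau(V)\leq1$ and $\|V\|_\infty\lesssim m(R)\lesssim b$, such that $A_w(V)$ has at least $cM$ eigenvalues $\gtrsim\sum c_tm(t)$, the sum being over the class. Here $c$ does not depend on $C_0$. Taking $C_0\geq1/c$ finishes the proof.
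\end{proof}

\section{Specific Cwikel Estimates}\label{sec:specific}
We now turn to powers of the Laplacian. For $p>0$, $1\leq q<\infty$ and $N\geq1$, let
\[
 s_N=\sup\Big\{\mu_{N-1}\big(\Delta^{-\frac n{4p}}\lambda(V)\Delta^{-\frac n{4p}}\big);\ V\geq0,\ \|V\|_{q}\leq1\Big\},
\]
with $s_N=\infty$ if one of these operators is unbounded.

\begin{theorem}\label{thm:sN}
Put $m_N(R)=\min\{R^{n/2}Z(R)^{1/2},\,R^n/N\}$. Uniformly in $N$ and $\theta$, we have
\begin{equation}\label{eq:sN}
 s_N\asymp\sup_{R\geq N^{1/n}}R^{-\frac np}m_N(R)^{\frac1q}\quad\text{if }q>1,\qquad s_N\asymp\int_{N^{1/n}}^\infty R^{-\frac np}m_N(R)\frac{dR}R\quad\text{if }q=1.
\end{equation}
The same holds if the supremum defining $s_N$ is restricted to bounded $V$. In particular, $s_{2N}\asymp s_N$.
\end{theorem}

\begin{proof}
Take $\Psi(v)=v^q$ and $g(k)=\max(1,|k|)^{-n/2p}$. If $q=1$, then $\Phi_N(g)=\int_0^\infty\beta_N(S_t)\,dt$. If $q>1$ and $a=\sup_tt\beta_N(S_t)^{1/q}$, then $a\leq\Phi_N(g)\leq\frac q{q-1}a$. The first inequality follows by taking $b=\beta_N(S_t)$, and the second by integrating $\min\{(a/t)^q,b\}$.

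For $t=R^{-n/p}$ with $R>1$ we have $B_{R/2}\subset S_t\subset B_R$. By~\eqref{eq:doubling} and~\eqref{eq:beta}, $\Phi_N(g)$ is thus comparable to the relevant right-hand side of~\eqref{eq:sN}. The substitution $R\to2^{1/n}R$ then shows that $\Phi_{2N}(g)\asymp\Phi_N(g)$. Finally, $\Delta^{-n/4p}=g(-i\nabla)(1-P_{\{0\}})$, so $\sigma_N(g)\leq s_N\leq\sigma_{N-1}(g)$. The result follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}.
\end{proof}

\begin{theorem}\label{thm:range}
Let $0<p,r<\infty$ and $1\leq q<\infty$. The estimate~\eqref{eq:specific} holds for some $C$ and all $V\in L_q(\T^n_\theta)$ if and only if one of the conditions \textup{(i)--(iii)} of the Introduction is satisfied.
\end{theorem}

\begin{proof}
Each $V$ is a linear combination of four positive elements of norm $\leq\|V\|_q$, with unimodular coefficients. So~\eqref{eq:specific} is equivalent to $s_N\lesssim N^{-1/r}$. As $s_N\gtrsim N^{-1/p}$, we must have $r\geq p$, and we assume this from now on.

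If $q\geq p$ and $(p,q)\neq(1,1)$, the bound $m_N(R)\leq R^n/N$ in~\eqref{eq:sN} gives $s_N\lesssim N^{-1/p}$. This is case~(i).

Let $q<p$. The number $d$ in~(ii) satisfies $0\leq d<n$ and $n/p-d/q=(n-d)/r$. If $R$ is large and $N=\lceil Q(R)\rceil$, then $R\geq N^{1/n}$, and~\eqref{eq:sN} gives $s_N\gtrsim R^{-n/p}\beta(R)^{1/q}$. Thus~\eqref{eq:specific} implies
\[
 R^{-n/p}\beta(R)^{1/q}\lesssim\big(\beta(R)/R^n\big)^{1/r}.
\]
This says that $\beta(R)=O(R^d)$, or equivalently $Z(R)=O(R^{2d-n})$. It forces $d\geq n/2$, and hence $r>p$. Conversely, assume $\beta(R)=O(R^d)$, and let $R_N=N^{1/(n-d)}$. Then $R^{-n/p}m_N(R)^{1/q}$ is dominated by the increasing power $N^{-1/q}R^{n/q-n/p}$ for $R\leq R_N$, and by the decreasing power $R^{-(n-d)/r}$ for $R\geq R_N$. Both equal $N^{-1/r}$ at $R_N$. Hence $s_N\lesssim N^{-1/r}$.

Finally, let $p=q=1$. Then
\[
 Ns_N\asymp\int_{N^{1/n}}^\infty\min\{1,N/Q(R)\}\frac{dR}R.
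\]
As $Q(R)\lesssim R^{n/2}$, integrating up to $N^{2/n}$ gives $Ns_N\gtrsim\log N$. This excludes $r=1$. For $r>1$ put $a=1-1/r$ and $f(u)=\int_1^\infty\one_{\{Q(R)\leq u\}}\,dR/R$. We have
\[
 f(N)-\tfrac1n\log N\lesssim Ns_N\lesssim N\int_N^\infty f(u)u^{-2}\,du.
\]
So~\eqref{eq:specific} is equivalent to $f(u)=O(u^a)$. By~\eqref{eq:doubling} this means that $\log R=O(Q(R)^a)$, which is~(iii) by~\eqref{eq:beta}.
\end{proof}

If $\theta$ has rational entries, then $Z(R)$ is of order $R^n$ and only~(i) occurs. The following examples describe the opposite situation.

\begin{example}
Suppose that $\inf_{k\neq0}|k|\dist(\theta k,\Z^n)>0$. For even $n$ this holds if $\theta$ is a direct sum of $2\times2$ blocks with badly approximable entries, such as $\sqrt2$. The lattices $\Gamma$ of Section~\ref{sec:beta} are then uniformly discrete, so $Z$ is bounded. Hence, for $q<p$, the estimate~\eqref{eq:specific} holds exactly when $1/q+1/r\leq2/p$. For $p=q=1$, Theorem~\ref{thm:sN} gives $s_N\asymp N^{-1}\log(2N)$.
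\end{example}

\begin{example}
For almost every $\theta$ we have $Z(R)=O(R^\varepsilon)$ for all $\varepsilon>0$. Indeed, Poisson summation in $l$ gives
\[
 R^nZ(R)\lesssim\sum_{k,l\in\Z^n}e^{-\pi(|k|^2+|l|^2)/R^2}e^{2i\pi\,l\cdot\theta k}.
\]
If we average over the entries $\theta_{ij}\in[0,1]$, $i<j$, only the pairs $(k,l)$ that are integer multiples of a common vector $k_0$ survive. They contribute $\lesssim1+\sum_{k_0\neq0}(R/|k_0|)^2e^{-|k_0|^2/R^2}\lesssim R^n\log(2R)$. So $\sum_j2^{-j\varepsilon}Z(2^j)$ is almost surely finite, and the claim follows from~\eqref{eq:doubling} and~\eqref{eq:beta}. For such $\theta$ and $q<p$, the estimate~\eqref{eq:specific} holds whenever $1/q+1/r<2/p$. If $q<p$ and $1/q+1/r>2/p$, it fails for every $\theta$.
\end{example}

\begin{example}
Let $n=2$ and $\vartheta=\theta_{12}$. Then $\Gamma$ is isometric to the orthogonal sum of two copies of the planar lattice $\{(a/R,R(a\vartheta-m))\}$. If $\ell(R)$ is its minimal length, then $Z(R)\asymp\ell(R)^{-2}$. For $1\leq d<2$, the bound $\ell(R)\gtrsim R^{1-d}$ is equivalent to $\dist(a\vartheta,\Z)\gtrsim a^{-d/(2-d)}$ for $a\geq1$, as is seen by comparing $a$ with $R^{2-d}$. Thus, for $q<p<r$, the estimate~\eqref{eq:specific} holds if and only if
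\[
 \inf_{a\geq1,\ m\in\Z}a^\omega\Big|\vartheta-\frac ma\Big|>0,\qquad\text{where }\ \omega=\frac{1/q-1/r}{1/q-1/p}.
\]
When $d<1$, that is $\omega<2$, both statements are false.
\end{example}

\section{CLR Inequalities and Lieb--Thirring Inequalities}\label{sec:CLR}
Let $H=\Delta^{n/2p}$, and let $V=V^*$ be such that $\lambda(V)$ is $H$-form compact. Denote by $H_V$ the form sum $H+\lambda(V)$, and by $\dot H_V$ the operator given by the same form on $\{u;\ \tau(u)=0\}$. Let $N^+(K;t)$ be the number of eigenvalues of $K$ greater than $t$. We use the Birman--Schwinger principle in two forms (see~\cite[\S7]{MP}). First,
\begin{equation}\label{eq:BS}
 0\leq N^-(H_V)-N^+\big(-H^{-\frac12}\lambda(V)H^{-\frac12};1\big)\leq1.
\end{equation}
Second, for $E>0$ the number $\dot N(E)$ of eigenvalues of $\dot H_V$ below $-E$ equals $N^+(K;1)$, where $K$ is the compression of $-(H+E)^{-1/2}\lambda(V)(H+E)^{-1/2}$ to $\{u;\ \tau(u)=0\}$.

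\begin{theorem}[CLR inequalities]\label{thm:CLR}
Let $0<p,r<\infty$ and $1\leq q<\infty$. If one of the conditions \textup{(i)--(iii)} holds, then $\lambda(V)$ is $H$-form compact and~\eqref{eq:CLR} holds for every $V=V^*\in L_q(\T^n_\theta)$. Conversely, if~\eqref{eq:CLR} holds for all bounded $V=V^*$, then one of \textup{(i)--(iii)} holds.
\end{theorem}

\begin{proof}
Under (i), (ii) or (iii), Theorem~\ref{thm:range} applied to $V_\pm$ gives form compactness. It also gives
\[
 N^+\big(-H^{-\frac12}\lambda(V)H^{-\frac12};1\big)\leq\big\|H^{-\frac12}\lambda(V_-)H^{-\frac12}\big\|_{\sL_{r,\infty}}^r\lesssim\|V_-\|_q^r.
\]
Now use~\eqref{eq:BS}. Conversely, let $V\geq0$ be bounded with $\|V\|_q\leq1$. Applying~\eqref{eq:CLR} and~\eqref{eq:BS} to $-V/t$ gives $N^+(H^{-1/2}\lambda(V)H^{-1/2};t)\leq1+Ct^{-r}$. By Theorem~\ref{thm:sN} we get $s_N\lesssim N^{-1/r}$ for $N\geq2$, and hence for $N\geq1$. Theorem~\ref{thm:range} completes the proof.
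\end{proof}

For $p>1$, the LT inequality of~\cite[\S8]{MP} bounds the $\gamma$-th moment of the negative eigenvalues $\lambda_j^-(\dot H_V)$ by a multiple of $\|V_-\|_{p+\gamma}^{p+\gamma}$. The following theorem treats exponents $q<p+\gamma$.

\begin{theorem}[LT inequalities]\label{thm:LT}
Let $p,\gamma>0$ and $n/2\leq d<n$, and put $p_*=pd/n$. Let $q\geq1$ satisfy $p_*<q<p+\gamma$. Then the inequality
\begin{equation}\label{eq:LT}
 \sum_j\big|\lambda_j^-(\dot H_V)\big|^\gamma\leq C\|V_-\|_q^\kappa,\qquad\kappa=q\,\frac{p+\gamma-p_*}{q-p_*},
\end{equation}
holds for all bounded $V=V^*$ if and only if $Z(R)=O(R^{2d-n})$. In that case it holds for all $V=V^*\in L_q(\T^n_\theta)$.
\end{theorem}

\begin{proof}
Assume $Z(R)=O(R^{2d-n})$, that is, $\beta(R)=O(R^d)$. Take $\Psi(v)=v^q$ and $g_E(k)=(\max(1,|k|)^{n/p}+E)^{-1/2}$. For $q\leq r\leq\infty$ put $a=p_*/q+(p-p_*)/r$. Then
\[
 \beta_N(B_R)^{\frac1q}\lesssim R^{d(\frac1q-\frac1r)}(R^n/N)^{\frac1r}=N^{-\frac1r}R^{\frac{an}p},\qquad R\geq1.
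\]
If $a<1$, it follows that
\[
 \Phi_N(g_E)\leq\int_0^\infty\beta_N(S_t)^{\frac1q}\,dt\lesssim N^{-\frac1r}\sum_{j\geq0}\frac{2^{jan/p}}{2^{jn/p}+E}\lesssim N^{-\frac1r}E^{a-1}.
\]
The quantity $r(1-a)=r(1-p_*/q)-(p-p_*)$ equals $q-p<\gamma$ at $r=q$ and increases to infinity with $r$. We may thus choose a finite $r\geq q$ with $0<r(1-a)<\gamma$. Theorem~\ref{thm:upper} then shows that $\lambda(V)$ is form compact for $V\in L_q$, and that
\[
 \dot N(E)\lesssim\|V_-\|_q^rE^{-r(1-a)}.
\]
Define $E_0$ by $E_0^{1-p_*/q}=\|V_-\|_q$. The bound on $\Phi_1(g_E)$ with $r=\infty$ shows that $\dot N(E)=0$ for $E>CE_0$. Therefore,
\[
 \sum_j\big|\lambda_j^-(\dot H_V)\big|^\gamma=\gamma\int_0^{CE_0}E^{\gamma-1}\dot N(E)\,dE\lesssim E_0^{\gamma+p-p_*}=\|V_-\|_q^\kappa.
\]

Conversely, let $R\geq1$, and apply Theorem~\ref{thm:lower} to $g=\one_{B_R}$ and $N=\lceil Q(R)\rceil$. We get a bounded $V\geq0$ with $\|V\|_q\leq1$, and an $N$-dimensional space of polynomials of degree $\leq R$ on which $\tau(u^*Vu)\gtrsim\beta(R)^{1/q}\|u\|_2^2$. Multiply this space on the right by some $W_k$ with $R<|k|\leq R+1$. The inequality is preserved, and the new polynomials have mean zero and degree $\leq3R$. So, for $C$ large, the potential $-CR^{n/p}\beta(R)^{-1/q}V$ produces at least $N$ eigenvalues $\leq-R^{n/p}$. Then~\eqref{eq:LT} gives
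\[
 \beta(R)^{\frac\kappa q-1}\lesssim R^{\frac np(\kappa-p-\gamma)}.
\]
Since $\kappa-p-\gamma=p_*(\kappa/q-1)>0$, this means that $\beta(R)=O(R^d)$.
\end{proof}

\end{document}
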